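# Fragility of reaction-diffusion fronts to competing advection at finite particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stochastic Fisher-Kolmogorov-Petrovsky-Piskunov front with carrying capacity $N$ that exchanges particles with an advection-only layer, at desorption rate $a$ and deposition rate $b$. We prove weak-coupling asymptotics for the downwind speed. When $aN\ln^2N$ is large, the mean-field speed holds with $b$ replaced by $b\ln N/\ln(aN\ln^2N)$. Otherwise the speed is controlled by $aN/b^2$. Fragility survives at fixed $N$: the speed tends to the wind speed if $a\gg b^2$, and to the uncoupled speed if $a\ll b^2$. For equal couplings at fixed $N$, the deficit from the wind speed scales as the square root of the coupling, and we obtain the exact prefactor.

---

The Fisher-Kolmogorov-Petrovsky-Piskunov (FKPP) equation [1] is the standard description of invasion in genetics, ecology and chemical kinetics. Its fronts are pulled by their dilute leading edge [2], which makes them sensitive both to rare fast transport and to the discreteness of particles.

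Fast transport often occupies a separate channel, such as a stream above a river bed [3] or the wind above a crop. Kogan, O'Keeffe and Myers (KOM) [4] found that an infinitesimal coupling to such a channel changes the FKPP speed by a finite amount. This fragility is related to anomalous spreading in coupled equations [5]. Their theory is mean-field, and they left the role of fluctuations open.

At fixed parameters, discreteness slows a pulled front by $O(1/\ln^2N)$ [6]. That expansion does not describe a vanishing coupling. Simulations of a two-morph population show that anomalous speeds depend on both the carrying capacity and the switching rate [7]. Related work treats fronts with exponential jumps and fronts driven by the furthest disperser [8], and populations on a logarithmic scale [9]. Colony models [10] take the growth law of whole colonies as an input.

In this Letter we derive the weak-coupling speed from an interacting particle system, without a cutoff or a pulled-front assumption. The KOM speed is one limit of the result. Elsewhere, fluctuations can weaken the fragility, remove it, or change its exponent. All proofs are in the Supplementary Materials (SM).

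*Theoretical framework.* Let $\rho$ and $\sigma$ be the densities in the advective layer and the growth layer (GL). With the growth rate and the wind speed set to $1$, the logistic KOM model is

$$\partial_t\rho=-\partial_x\rho+a\sigma-b\rho,\qquad \partial_t\sigma=\sigma(1-\sigma)-a\sigma+b\rho+\mathcal D\,\partial_x^2\sigma. \tag{1}$$

A tail $e^{-\lambda(x-vt)}$ obeys [4]

$$v\lambda=1-a+\mathcal D\lambda^2+\frac{ab}{b-(1-v)\lambda}. \tag{2}$$

Assume that the Fisher speed $c=2\sqrt{\mathcal D}$ lies in $(0,1)$. As $a\to0$, the selected speed tends to $S(b)=\min_{\lambda>0}\max\{\lambda^{-1}+\mathcal D\lambda,\,1-b/\lambda\}$, that is,

$$S(b)=\begin{cases}1-\dfrac{b\left[1+\sqrt{1-c^2(1+b)}\right]}{2(1+b)},& b<b_c\equiv 2/c-2,\\[2mm] c,& b\ge b_c.\end{cases} \tag{3}$$

The first line appears in [4]. Mean-field fragility is the inequality $S(b)>c$.

We now restore the particles. The GL is the lattice $h\mathbb Z$, with $h\le1$. Each site has $Q\ge2$ slots holding at most one particle each, so the carrying capacity per unit length is $N=Q/h$. There are three processes:

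- A particle sends an offspring to each other slot of its site at rate $1/Q$.
- Each pair of slots at adjacent sites exchanges contents at rate $\mathcal D/(h^2Q)$.
- A particle takes off at rate $a$, flies at speed $1$ for a time $F$, and lands in a random slot of the site reached. Here $F$ is exponential with rate $b$, rounded up to a multiple of $h$.

A particle that is born or lands in an occupied slot merges with the occupant. Neglecting correlations and letting $h\to0$ gives Eq. (1), except that deposition onto the GL carries a factor $1-\sigma$. This leaves Eq. (2) unchanged.

Start from one GL particle at the origin, and let $T_x$ be the first time a GL site at or beyond $x$ is occupied. The front speed

$$s=\lim_{x\to\infty}x/\mathbb E T_x \tag{4}$$

exists (SM, Section SI). The long-time limit is thus always taken first. We then let $a\to0$, with $b>0$ bounded above, in either of two settings.

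- **Dense limit:** $N\to\infty$ and $h\to0$, with $\ln(1/h)=o(\ln N)$. Here $c=2\sqrt{\mathcal D}$.
- **Fixed lattice:** $Q$ and $h$ are fixed. Here $c$ denotes the asymptotic speed of the rightmost particle of the uncoupled GL.

In both settings $\mathcal D>0$ is fixed and we assume $c<1$.

*Colonies.* The *colony* of a particle consists of its descendants through lineages that never fly. Let $u(x,t)$ be the mean fraction of site $x$ filled by a colony seeded at $(0,0)$, and define

$$\Phi(\mu,v)=Q\sum_x\int_0^\infty u(x,t)\,e^{\mu(x-vt)}\,dt .$$

For all parameter values, all $\mu>0$ and $0<v\le1$,

$$e^{bh}\,ab\,\Phi(\mu,v)<b-(1-v)\mu\quad\Longrightarrow\quad s\le v. \tag{5}$$

Without saturation and at $h=0$, one has $\Phi=(v\mu-1+a-\mathcal D\mu^2)^{-1}$, and the borderline case of Eq. (5) is Eq. (2). A real colony saturates after a time of order $\ln N$. On a scale $\ell$ with $(\ln N)/\ell\to w$, it fills the space-time region

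$$\Omega_w=\{(x,t):\ t>0,\ x^2<c^2t(t-w)\}.$$

With $r=\sqrt{1-c^2}$ and $K_1$ the modified Bessel function, the transform of this region is

$$\varphi_w(\nu)=\iint_{\Omega_w}e^{\nu(x-t)}dx\,dt=\frac{cw}{r\nu}\,e^{-\nu w/2}K_1\!\left(\frac{r\nu w}{2}\right),\qquad \varphi_0(\nu)=\frac{2c}{r^2\nu^2}. \tag{6}$$

*Front speed at weak coupling.* Two numbers control the front:

$$\Lambda=aN\ln^2N,\qquad M=aN/b^2 .$$

They count the take-offs from a saturated space-time square whose side is, respectively, the saturation time and the flight time. Our main result is the following, where $\sim$ means that the ratio tends to $1$.

**(A)** If $\Lambda\to\infty$, then

$$1-s\sim1-S(b_{\rm eff}),\qquad b_{\rm eff}=b\,\frac{\ln N}{\ln\Lambda}. \tag{7}$$

**(B)** If $\Lambda\to w^2<\infty$ and $M\to\infty$, then

$$1-s\sim\frac{G(w)}{\sqrt M},\qquad G(w)=\max_{\nu>0}\frac{1-\varphi_w(\nu)}{\nu},\qquad G(0)=\sqrt{\frac{2(1-c^2)}{27c}}. \tag{8}$$

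**(C)** If $\Lambda\to w^2<\infty$ and $M\to0$, then $s\to c$.

**(D)** If $\Lambda\to w^2<\infty$ and $M$ has a limit in $(0,\infty)$, then $c<\liminf s\le\limsup s<1$.

Every weak-coupling sequence has a subsequence of one of these four types. On a fixed lattice $w=0$.

*Renormalized deposition.* Equation (7) reflects a cycle. A colony grows until it saturates, having launched $\Lambda^{1+o(1)}$ particles. The longest flight lasts about $(\ln\Lambda)/b$ and founds the next colony.

For fixed $b$ and $a=N^{-\theta}$ with $0<\theta<1$, Eq. (7) gives

$$s\to S\!\left(\frac{b}{1-\theta}\right). \tag{9}$$

The speed-up disappears at $\theta=1-b/b_c$. For example, at $\mathcal D=1/25$ and $b=1$ the mean-field speed is $0.544$. The particle speed tends to $0.426$ at $\theta=1/2$, and to the Fisher value $0.4$ for $\theta\ge2/3$. At $\mathcal D=0$ the same proof gives $s\to(1-\theta)/(1-\theta+b)$, in place of the mean-field $1/(1+b)$.

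KOM estimated that mean-field theory applies when a front width contains many airborne particles, $aN/b\gg1$. This holds for every $\theta<1$, so it is not sufficient. At fixed $b<b_c$, statements (A) and (C) show that in the dense limit

$$s\to S(b)\quad\text{if and only if}\quad \ln(1/a)=o(\ln N). \tag{10}$$

*Fragility at fixed particle number.* On a fixed lattice, (B) and (C) give $s\to1$ for $a/b^2\to\infty$ and $s\to c$ for $a/b^2\to0$. The speed of the particle system is therefore discontinuous at $(a,b)=(0,0)$, even with two slots per site. Along $a=b^{3/2}$, the front reaches the wind speed although $aN/b\to0$.

For the equal couplings $a=b=g$ considered in [4], mean-field theory gives $1-s\sim g(1+r)/2$. At fixed $N$ we find instead

$$1-s\sim\sqrt{\frac{2(1-c^2)}{27c}\,\frac gN}\qquad(g\to0). \tag{11}$$

In this regime the leading particles are nearly always airborne. They fall behind the wind only while a new colony waits for its first take-offs. That wait is of order $(aN)^{-1/2}$, because the colony widens linearly in time.

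Fragility is thus a property of the particle system too, but saturation inside young colonies sets its range and its size. It remains to find the limiting speed in the window (D), the corrections to Eq. (7), and the behavior of the upwind front.

---

# Supplementary Materials

We write $L=\ln N$. The constant $C$ may change from line to line, but does not depend on $a$, $b$ or, in the dense limit, on $N$.

## SI. Construction and restarts

We use the graphical construction of Harris [11]. Birth arrows, exchanges and take-off marks are independent Poisson processes on the slots. Each take-off mark carries its flight time and landing slot, which are regarded as known from the time of the mark.

A path runs forward in time, follows every exchange and take-off that it meets, and may follow birth arrows. A slot is occupied exactly when a path leads to it from the initial particle. Colonies use only paths that meet no take-off mark. We need four consequences.

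1. **Restart.** Deleting particles can only shrink the occupied set. Keeping a single GL particle at a stopping time produces an independent, shifted copy of the process.

2. **Tagged particle.** The path that ignores birth arrows never ends. The sum $Y(t)$ of its hops satisfies $\mathbb EY(t)^2\le2\mathcal Dt$.

3. **Time reversal.** Flight-free paths traced backward from a slot form a process with the law of a colony.

4. **First moment.** Let $H(\lambda)=1+2\mathcal D(\cosh\lambda h-1)/h^2$. The sum of $e^{\lambda x-tH(\lambda)}$ over the particles of a colony is a supermartingale for every real $\lambda$. Hence

$$Q\sum_xu(x,t)e^{\lambda x}\le e^{tH(\lambda)}. \tag{S1}$$

### Cycles

Let $\tau$ be a stopping time with $0<\mathbb E\tau<\infty$, at which there is a GL particle at a position $X$ with $\mathbb E|X|<\infty$. Restarting from that particle gives independent, identically distributed cycles. If $\mathbb EX>0$, the renewal theorem and Wald's identity give $\mathbb ET_x\le(1+o(1))\,x\,\mathbb E\tau/\mathbb EX$.

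Taking $\tau$ to be the first landing of the tagged particle shows that $\mathbb ET_x<\infty$. Restarting at $T_x$ gives $\mathbb ET_{x+y}\le\mathbb ET_x+\mathbb ET_y$, so the limit (4) exists. For any cycle and any $v>0$,

$$\mathbb E(X-v\tau)\ge0\quad\Longrightarrow\quad s\ge v. \tag{S2}$$

Several cycles below are attempts that succeed by a deadline $t\ge1$, except with probability $\delta$. On failure we end the cycle with the tagged particle, at time $t$ or, if it is then airborne, when it lands. For $v\le1$ this gives $X-v\tau\ge Y(t)-t$. By the Cauchy-Schwarz inequality,

$$\mathbb E[X-v\tau;\ \text{failure}]\ge-C\sqrt\delta\,t. \tag{S3}$$

## SII. Growth of a single colony

We prove two properties. Related shape results for branching with stirring are in [12].

**Shape.** Let $a\to0$, $\ell\to\infty$ and $L/\ell\to w<\infty$. If $w=0$, assume also that $a\ell\to0$. Then, with positions rounded to the lattice,

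$$u(\ell x,\ell t)\to\mathbf 1_{\Omega_w}(x,t)\quad\text{locally in }L^1. \tag{S4}$$

**Tail.** For each $v_0>c$ there are $\lambda,\eta>0$ such that

$$Q\sum_xu(x,t)e^{\lambda(x-v_0t)}\le Ce^{-\eta t}. \tag{S5}$$

In the dense limit, any $\lambda$ with $1+\mathcal D\lambda^2<\lambda v_0$ works for large $N$.

When $w=0$ it suffices to treat $a=0$. Indeed, a path chosen from the births and exchanges alone avoids all take-off marks with probability $e^{-at}$. Therefore $e^{-at}u|_{a=0}\le u\le u|_{a=0}$.

### Dense limit

Since $H(\lambda)\to1+\mathcal D\lambda^2$, Eq. (S5) follows from Eq. (S1). Taking $\lambda=x/(2\mathcal Dt)$ in Eq. (S1) also gives

$$u(\ell x,\ell t)\le\exp\left\{\ell\left[t-\frac{x^2}{c^2t}-w+o(1)\right]\right\}.$$

This vanishes outside the closure of $\Omega_w$. It remains to show that $u\to1$ inside.

*The case $w>0$.* We may take $\ell=L$ and $w=1$. Let $(x,t)/L$ converge to a point of $\Omega_1$. Put $\xi=x/t$ and $\gamma=1-\lim\xi^2/c^2$, and fix $\epsilon\in(0,1/8)$ with $\gamma t\ge(1+6\epsilon)L$ for large $N$. Let $y$ be a site nearest to $x/2$. We claim that, with probability tending to $1$, the colony has at least $k_*=Q^{(1+\epsilon)/2}$ particles at $(y,t/2)$.

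Consider a subcolony obtained by deleting particles. While it has at most $Q^{3/4}$ members, each member reproduces at a rate of at least $1-Q^{-1/4}$. Each hops to either side at a rate between $(1-Q^{-1/4})\mathcal D/h^2$ and $\mathcal D/h^2$. Thin both rates to their lower bounds, by deleting surplus offspring and particles that make surplus hops. Add spontaneous deletions to make the death rate exactly $a+2\mathcal DQ^{-1/4}/h^2$, which tends to $0$.

The result is a branching random walk of independent particles. On bounded time intervals it converges to branching Brownian motion with branching rate $1$ and diffusion constant $\mathcal D$.

For that motion, the mean number of descendants after time $T$ with displacement in $[\xi T-1,\xi T]$ is $e^{\gamma T+o(T)}$. The same holds for $[\xi T,\xi T+1]$. Fix $T$ so that, for large $N$, both means for the walk exceed $2m$, where

$$m=\exp[\gamma T(1+4\epsilon)/(1+6\epsilon)].$$

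Given an integer $z\ge2$, choose $t_0$ and $W\ge1$ so that $[-W,W]$ contains at least $z$ particles at time $t_0$, with probability at least $1-1/z$. At time $t_0+kT$ we try to keep exactly

$$z_k=\left\lceil\min\{zm^k,\ Q^{1/2+\epsilon}\}\right\rceil$$

particles within distance $W$ of $\xi kT$.

From any point of this window, one of the two displacement intervals leads into the next window. Each kept particle therefore has at least $2m$ descendants there on average, with variance bounded in terms of $T$ alone. Since $z_{k+1}\le\frac32mz_k$, Chebyshev's inequality bounds the probability that step $k$ fails by $C/z_k$. By Markov's inequality, the population exceeds $Q^{3/4}$ during a step with probability at most $CQ^{\epsilon-1/4}$. Over the $O(L)$ steps these probabilities sum to at most $C/z+o(1)$, with $C$ independent of $z$.

Stop at a time in $[t/2-2T,\,t/2-T]$. Then $m^k$ is at least of order $N^{1/2+2\epsilon}$, so there are at least $Q^{1/2+\epsilon}$ particles within a bounded distance of $y$. By the local limit theorem, each has a descendant at $(y,t/2)$ with probability at least of order $h=Q^{-o(1)}$. Since $z$ is arbitrary, the claim follows.

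Apply the claim also to the backward colony of a random slot at $(x,t)$. The two colonies use disjoint time intervals, so they are independent. Choose the initial slot at random as well. Given their sizes, the two colonies then occupy independent, uniformly random sets of slots at $(y,t/2)$. Sets of size at least $k_*$ are disjoint with probability at most $e^{-k_*^2/Q}=e^{-Q^\epsilon}$. If they meet, the target slot is occupied. Thus $u\to1$, uniformly on compact subsets of $\Omega_1$.

*The case $w=0$.* Take $a=0$, $t/L\to\infty$ and $x=\xi t$, with $|\xi|<\xi'<c$. Fix $A$ with $A(1-\xi'^2/c^2)>1$. Divide $[0,t]$ into $n$ equal blocks of length $B\in[AL,2AL]$. By the previous case,

$$\delta\equiv\sup_{|y|\le\xi'B}[1-u(y,B)]\to0 .$$

Let $x_j$ be a site nearest to $jx/n$. At time $jB$ we restart from one particle, at distance $d_jB$ from $x_j$. Among the sites within $\xi'B$ of this particle, we aim at the one closest to $x_{j+1}$. If it is occupied one block later, we continue from there, and $d_{j+1}\le(d_j-\eta)^+$ with $\eta=(\xi'-|\xi|)/2$. Otherwise we continue from the tagged particle, and $d_{j+1}\le d_j+1+|Y(B)|/B$.

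The moment $\mathbb Ee^{2|Y(B)|/B}$ is bounded. By the Cauchy-Schwarz inequality, $V_j=\mathbb Ee^{d_j}-1$ therefore obeys

$$V_{j+1}\le e^{-\eta}V_j+C\sqrt\delta\,(V_j+1),\qquad V_0=0.$$

Hence $\sup_jV_j\to0$, and $d_{n-1}\le\eta$ with probability tending to $1$. The last block then reaches a random slot at $x$ with probability at least $1-\delta$. This proves Eq. (S4) in the dense limit.

### Fixed lattice

Take $a=0$, and let $R_t$ be the rightmost position in the colony. By restarting, $R_{t+t'}$ is at least $R_t$ plus an independent copy of $R_{t'}$. Hence $\mathbb ER_t/t\to c=\sup_t\mathbb ER_t/t$, which is finite by Eq. (S1). The law of large numbers for these restarts gives $\mathbb E(c-R_t/t)^+\to0$. So $R_t/t\to c$ in $L^1$. By reflection symmetry, $u\to0$ outside the closure of $\Omega_0$.

*Shape.* Call two adjacent sites an *active bond* if they are neither both full nor both empty. An active bond produces a birth within unit time with probability at least some $p_0>0$. One exchange, if needed, creates a partly filled site, and a birth follows.

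There is always an active bond, so the population exceeds $p_0t/2$ with probability tending to $1$. This gives $c>0$. The mean population is also at most $N(2\mathbb ER_t+h)=O(t)$. Comparing births with active bonds, we obtain

$$\mathbb E\int_0^t\#\{\text{active bonds}\}\,dt'=O(t).$$

Let $|x|<ct$. Take the rightmost particle at time $\ell(t+x/c)/2$, restart, and take the leftmost particle at time $\ell t$. This particle is within $\epsilon\ell$ of $\ell x$ with probability tending to $1$. If the site at $\ell x$ is then not full, there is an active bond within $\epsilon\ell+h$ of it. By the last display, such points have mean rescaled area $O(\epsilon)$ in any bounded interval of rescaled time. Letting $\epsilon\to0$ proves Eq. (S4).

*Tail.* Let $\bar R_t$ be the rightmost position when all sites $x\le0$ are initially full. By time reversal, a slot at $x$ is then occupied with probability $\mathbb P(R_t\ge x)$. The mean number of particles beyond $(c+\epsilon)t$ is thus at most

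$$N\,\mathbb E[R_t-(c+\epsilon)t+h]^+=o(t).$$

Take $c+3\epsilon<1$, and suppose $\bar R_t\ge(c+3\epsilon)t$. With conditional probability tending to $1$, the colony of that particle has at least $p_0\epsilon t/2$ members at time $(1+\epsilon)t$, all beyond $(c+\epsilon)(1+\epsilon)t$. Since the mean number there is $o(t)$, we must have $\mathbb P(\bar R_t\ge(c+3\epsilon)t)\to0$.

Equation (S1) gives $\mathbb Ee^{\bar R_t}\le Ce^{tH(1)}$, which controls the upper tail. Hence $\mathbb E\bar R_T<v_0T$ for some large $T$, and $\mathbb Ee^{\lambda(\bar R_T-v_0T)}<1$ for small $\lambda>0$. Refilling the half-line behind $\bar R$ every $T$ time units bounds $\bar R_{nT}$ by a sum of $n$ independent copies of $\bar R_T$. So $\mathbb Ee^{\lambda(\bar R_t-v_0t)}\le Ce^{-\eta t}$. Summing over the sites behind $\bar R_t$ gives Eq. (S5).

### Take-offs from a colony

From now on $\ell=L$ in case (A), where the limiting shape is $\Omega_1$. In cases (B)–(D) we take $\ell=(aN)^{-1/2}$. Then $\ell\to\infty$, $L/\ell=\sqrt\Lambda\to w$, $a\ell=\sqrt{a/N}\to0$ and $b\ell=M^{-1/2}$. Thus Eq. (S4) applies in every case.

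Let $U$ be a bounded part of the limiting shape, with piecewise smooth boundary. The take-off marks in $\ell U$ are Poisson, with mean number $\sim aN\ell^2|U|$. A mark is independent of the state just before it. So, by Eq. (S4),

$$\mathbb E\#\{\text{marks in }\ell U\text{ that miss the colony}\}=o\big(\mathbb E\#\{\text{marks in }\ell U\}\big). \tag{S6}$$

This remains true if we count only marks whose flight time exceeds a given value. In cases (B)–(D), the rescaled take-offs from the colony in $U$ therefore converge to a Poisson process of unit intensity.

## SIII. Upper bounds on the speed

### Proof of Eq. (5)

As in [10], we treat colonies as individuals. The initial particle is the seed of generation $0$. Each take-off from the colony of a generation-$k$ seed gives, on landing, a seed of generation $k+1$. We count seeds with multiplicity. Every occupied slot belongs to at least one of their colonies.

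Give a seed at $(x,t)$ the weight $e^{\mu(x-vt)}$. Each landing is a stopping time, and the colony that it starts depends only on later marks. So, although colonies overlap, the mean total weight of generation $k$ is $q^k$, where

$$q=a\,\Phi(\mu,v)\,\mathbb Ee^{\mu(1-v)F}\le\frac{e^{bh}\,ab\,\Phi(\mu,v)}{b-(1-v)\mu}<1 .$$

It follows that

$$\mathbb E\int_0^\infty\sum_{\text{GL particles}}e^{\mu(x-vt)}\,dt\le\frac{\Phi}{1-q}<\infty .$$

Let $v'>v$. The particle arriving at time $T_x$ stays in its slot for a unit time with a fixed positive probability. If $T_x\le x/v'$, it then contributes at least $e^{\mu[x(1-v/v')-v]}$ to the integral. Hence $\mathbb P(T_x\le x/v')\to0$ and $s\le v'$. Letting $v'\downarrow v$ proves Eq. (5).

### The effect of saturation

Let $v_0$, $\lambda$ and $\eta$ be as in Eq. (S5). We show that

$$\Phi(p\lambda,v)\le C\,N^{1-p}/p^2\qquad(v\ge v_0,\ 0<p\le1). \tag{S7}$$

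Put $z=x-v_0t$, and split the sum over sites at $z_*=-(L+\eta t)/\lambda$. Use $u\le1$ below $z_*$ and Eq. (S5) above it:

$$Q\sum_xu\,e^{p\lambda z}\le\frac{CN}{p}e^{p\lambda z_*}+Ce^{-(1-p)\lambda z_*-\eta t}\le\frac Cp\,N^{1-p}e^{-p\eta t}.$$

Integrating over $t$ gives Eq. (S7).

### Case (A)

For $v\ge c$, let $\kappa(v)=2/(v+\sqrt{v^2-c^2})$ be the smaller root of $1+\mathcal D\lambda^2=v\lambda$. Consider trial speeds $v<1$ that converge to $v_\infty\in(c,1]$. We show that, for fixed $\epsilon>0$ and far enough along the sequence,

$$(1-v)\,\kappa(v_\infty)\le\frac{b_{\rm eff}}{1+4\epsilon}\quad\Longrightarrow\quad s\le v. \tag{S8}$$

Choose $\lambda$ slightly above $\kappa(v_\infty)$, so that $(1-v)\lambda\le b_{\rm eff}/(1+2\epsilon)$. Then choose $v_0$ slightly below $v_\infty$, so that Eq. (S5) holds. Take

$$\mu=p\lambda,\qquad p=\min\{1,\ (1+\epsilon)(\ln\Lambda)/L\}.$$

Then $(1-v)\mu\le b(1+\epsilon)/(1+2\epsilon)$. By Eq. (S7), $a\Phi\le Ca$ if $p=1$. Otherwise $a\Phi\le C\Lambda e^{-pL}/(pL)^2\le C\Lambda^{-\epsilon}$. In both cases $a\Phi\to0$, so Eq. (5) gives Eq. (S8).

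### Case (B)

Take $\mu=\nu/\ell$ and $v=1-\gamma b\ell$, with $\nu,\gamma>0$ fixed. Then $v\to1$ and $b\to0$. Fix $v_0\in(c,1)$.

By Eq. (S5), the region $x>v_0t$ contributes $O(a)$ to $a\Phi$. In the rest we rescale by $\ell$ and use $aN\ell^2=1$. The integrand there is dominated by $Ce^{\nu(x-v_1t)}$ with $v_0<v_1<1$, which is integrable on that region. Equation (S4) then gives $a\Phi\to\varphi_w(\nu)$.

The hypothesis of Eq. (5) therefore holds eventually if $\varphi_w(\nu)<1-\gamma\nu$. Optimizing over $\nu$ gives $\liminf\sqrt M\,(1-s)\ge G(w)$.

### Cases (C) and (D)

Fix $v_0\in(c,1)$ and a corresponding $\lambda$.

In case (C), take $v=v_0$ and $\mu=\min\{b,\lambda\}$. Then $(1-v)\mu\le(1-c)b$, and Eq. (S7) gives $a\Phi\le C\max\{a,M\}\to0$. Since $v_0$ is arbitrary, $\limsup s\le c$.

In case (D), take $\mu=\nu/\ell$. Equation (S7) gives $a\Phi\le C/\nu^2\le1/8$ for a large fixed $\nu$. Since $b\ell$ has a positive limit, some fixed $v\in[v_0,1)$ satisfies $(1-v)\mu\le b/2$. Also $b\to0$, so Eq. (5) gives $\limsup s\le v<1$.

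## SIV. Lower bounds on the speed

### The uncoupled speed

Let $0<v<v'<c$. By Eq. (S4) there are points $(x,t)$ with $t\to\infty$, $x\ge v't$ and $u(x,t)\to1$. Declare a cycle successful if site $x$ is occupied at time $t$, and end it there. By Eq. (S3), $\mathbb E(X-v\tau)\ge(v'-v-o(1))t$. Hence in all cases

$$\liminf s\ge c. \tag{S9}$$

This completes (C).

### Case (A)

With $v\to v_\infty$ as in Eq. (S8) and $0<\epsilon<1/4$, we show that eventually

$$(1-v)\,\kappa(v_\infty)\ge(1+4\epsilon)\,b_{\rm eff}\quad\Longrightarrow\quad s\ge v. \tag{S10}$$

Write $\kappa=\kappa(v_\infty)$. By Eq. (S11) below, the supremum of $x-v_\infty t$ over $\Omega_1$ is $-1/\kappa$. Choose a small square $U\subset\Omega_1$ on which $x-v_\infty t\ge-(1+\epsilon)/\kappa$.

A cycle succeeds if the colony launches, from $LU$, a flight with

$$F\ge(1-\epsilon)\frac{\ln\Lambda}{b}=(1-\epsilon)\frac{L}{b_{\rm eff}}.$$

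It ends when the first such flight to be launched lands. The mean number of qualifying marks in $LU$ is at least of order $\Lambda\cdot\Lambda^{-(1-\epsilon)}\to\infty$. By Eq. (S6), the probability of success tends to $1$. On success,

$$X-v\tau\ge\frac L\kappa\left[-(1+\epsilon)+(1-\epsilon)(1+4\epsilon)-o(1)\right]\ge\frac{\epsilon L}{\kappa}.$$

The deadline is $O(L)$, so failure costs $o(L)$ by Eq. (S3). Equation (S2) proves Eq. (S10).

The function $(1-v)\kappa(v)$ decreases strictly from $b_c$ at $v=c$ to $0$ at $v=1$. Solving $(1-v)\kappa(v)=b$ shows that its inverse is $S$. Pass to a subsequence on which $b_{\rm eff}\to b_0\in[0,\infty]$.

- If $0<b_0<b_c$, Eqs. (S8) and (S10) with constant $v$ give $s\to S(b_0)<1$.
- If $b_0\ge b_c$, Eqs. (S8) and (S9) give $s\to c$.
- If $b_0=0$, Eqs. (S8) and (S10) with $v_\infty=1$ give $1-s\sim b_{\rm eff}/\kappa(1)\sim1-S(b_{\rm eff})$.

This proves (A).

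### Case (B)

Call $t-x$ the *lag* of a particle. It is constant during a flight. Write $G=G(w)$ and $U_A=\Omega_w\cap\{t\le A\}$.

*A limiting branching process.* Each individual has a lag and lives for an exponential time of rate $1$. It is then replaced by one child for each point $(x,t)$ of a unit Poisson process on $U_A$. That child's lag is larger by $t-x$. Start with one such replacement at time $0$ and lag $0$.

Let $\varphi^A$ be the integral (6) restricted to $U_A$. At integer times the process is a branching random walk whose offspring displacements $z$ satisfy $m(\nu)\equiv\mathbb E\sum e^{-\nu z}=e^{\varphi^A(\nu)-1}$.

We use Kingman's theorem [13]. Suppose the displacements are nonnegative and $1<m(\nu)<\infty$ for some $\nu>0$. Then, almost surely on survival, the minimal position in generation $n$, divided by $n$, tends to $\sup_{\nu>0}[-\ln m(\nu)]/\nu$. Here the hypothesis holds for large $A$, and the limit is

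$$G_A=\sup_{\nu>0}\frac{1-\varphi^A(\nu)}{\nu}.$$

As $A\to\infty$, the survival probability tends to $1$. Also $G_A\downarrow G$, by Dini's theorem, since the supremum can be restricted to a fixed compact range of $\nu$. Given $\epsilon>0$, we can therefore fix $A$ and then an integer $T$ with the following property. With probability above $1-2\epsilon$, some individual alive at time $T$ has lag below $(G+2\epsilon)T$.

*Embedding in the particle system.* Follow each colony only up to age $A\ell$. Retain only its take-offs from $\ell U_A$, measured from its seed. Measure lags in units of $\ell$ and time in units of $1/b$.

By Eq. (S6), the retained take-offs converge to the Poisson offspring above. The flight times converge to exponentials of rate $1$. Each colony is in use for a rescaled time $Ab\ell\to0$.

Colonies in use during disjoint time intervals depend on disjoint sets of marks. Until two such intervals overlap, the system can therefore be coupled exactly to one with independent colonies. The limiting process has finitely many replacements before time $T$, all at distinct times, so the probability of an overlap tends to $0$.

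Eventually, then, the following event has probability at least $1-3\epsilon$: at time $T/b$ some particle is airborne with lag at most $(G+2\epsilon)T\ell$. On this event we end the cycle when that particle lands.

*Failure.* Here Eq. (S3) is too crude, so we use a relay. Starting from the initial seed, wait for the first take-off from its colony. Restart from that particle when it lands, and repeat. The lags $\zeta_i$ gained in successive colonies are independent and identically distributed, and are independent of the flight times.

Let $(x_*,t_*)$ be the first take-off from a colony. Choose $A_0$ with $|U_{A_0}|\ge1$. By Eq. (S6), any nonempty colony launches a flight within time $A_0\ell$ with probability at least $1/2$. Thus $t_*/\ell$ has a uniform exponential tail. The supermartingales of Section SI give $\mathbb P(|x_*|>H(1)t_*+y)\le2e^{-y}$. Hence $\mathbb E\zeta_i^2\le C\ell^2$, with $C$ independent of $\epsilon$, $A$ and $T$.

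On failure we end the cycle at the first landing of the relay after time $T/b$. Its lag is at most $\sum_{i\le n}|\zeta_i|$, where $n$ is the first index with $F_1+\dots+F_n>T/b$. This $n$ is independent of the $\zeta_i$, and $n-1$ is dominated by a Poisson variable of mean $T$. The sum therefore has $L^2$ norm at most $CT\ell$.

Combining success and failure with the Cauchy-Schwarz inequality,

$$\mathbb E(\tau-X)\le(G+2\epsilon+C\sqrt\epsilon)\,T\ell,\qquad \mathbb E\tau\ge T/b .$$

Equation (S2) gives $1-s\le(G+2\epsilon+C\sqrt\epsilon)\,b\ell$. Since $b\ell=M^{-1/2}$ and $\epsilon$ is arbitrary, this completes (B).

### Case (D)

Let $U=\{(x,t)\in U_A:\ x-ct>-w-1\}$. The right edge of $\Omega_w$ satisfies $x\ge ct-w$, so $|U|\ge A-C$.

A cycle succeeds if the colony launches, from $\ell U$, a flight with $(1-c)F\ge(w+3)\ell$. It ends when the first such flight to be launched lands, and then $X-c\tau\ge2\ell$.

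Since $b\ell$ has a finite limit, Eq. (S6) bounds the limiting failure probability by $Ce^{-\eta A}$ for some $\eta>0$. By Eq. (S3), $\mathbb E(X-c\tau)\ge\ell$ for a large fixed $A$. Also $\mathbb E\tau=O(\ell+1/b)=O(\ell)$. Equation (S2) gives $\liminf s>c$, which completes (D).

## SV. Explicit formulas and zero diffusion

Let $v>c$ and $r_v=\sqrt{v^2-c^2}$. On the line $x=vt-z$, the condition defining $\Omega_w$ reads

$$r_v^2t^2-(2vz-c^2w)t+z^2<0,\qquad t>0.$$

The discriminant is $4c^2[(z-vw/2)^2-r_v^2w^2/4]$. The line therefore meets $\Omega_w$ exactly when

$$z>w(v+r_v)/2=w/\kappa(v). \tag{S11}$$

It does so during a time interval of length $(2c/r_v^2)\sqrt{(z-vw/2)^2-r_v^2w^2/4}$.

Set $v=1$ and integrate this length against $e^{-\nu z}$. The identity $\int_k^\infty\sqrt{y^2-k^2}\,e^{-\nu y}dy=kK_1(k\nu)/\nu$ gives Eq. (6). At $w=0$, the maximum in Eq. (8) is at $\nu^2=6c/r^2$, where $\varphi_0=1/3$. This gives the stated $G(0)$.

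Finally, consider $\mathcal D=0$ in the dense limit, with $b$ fixed and $a=N^{-\theta}$, $0<\theta<1$. The proof of Eq. (S8) is unchanged, with $H=1$ and $\kappa(v)=1/v$. A colony now stays on one site, and the argument of Section SII, without the spatial windows, gives $u(0,Lt)\to1$ for $t>1$.

In the proof of Eq. (S10), replace $U$ by the segment $x=0$, $1<t<1+\epsilon$. The mean number of marks on $LU$ is $\epsilon aQL=\Lambda^{1-o(1)}$, so the mean number of qualifying flights still diverges. Both bounds therefore hold, and the limiting speed solves $(1-s)/s=b/(1-\theta)$. That is, $s\to(1-\theta)/(1-\theta+b)$.
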